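\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A sharp coarse Descartes' rule of signs for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polynomial with only two negative coefficients can be negative on exponentially many connected regions of the positive orthant, and can attain the Harnack--Milnor order of growth in the degree. A rule of signs nevertheless holds for all signomials once the regions are weighed by their depth. If a signomial in $n$ variables has $q$ negative coefficients, the number of its negative connected components of depth greater than $\delta$ is $O(\delta^{-(\min(n,q)-1)/2})$. The constant depends only on $q$, and the exponent is optimal. If the negative exponents lie in a hyperplane, we determine the sharp bound for every $\delta$: it is a packing number for the Kullback--Leibler divergence. For $n\geq q$, the sharp asymptotic constant is an explicit multiple of the sphere packing density in dimension $q-1$.

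\medskip
\emph{Keywords: } signomial; connected component; rule of signs; Chernoff information; sphere packing
\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, a univariate polynomial with $q$ negative coefficients is negative on at most $q$ disjoint maximal intervals of $\R_{>0}$. Neither the degree nor the number of positive coefficients enters this bound, and it remains valid for real exponents.

In several variables, bounds that do not involve the degree go back to Khovanskii \cite{Kho}. They were improved in \cite{BS,WW} for systems and in \cite{BHT} for hypersurfaces. Bounds for systems that use signs were found for circuits \cite{BDF}, and recently for arbitrary supports \cite{Bih}. All of these depend on the whole support.

Feliu and Telek \cite{FT} asked for a rule of signs for a single \emph{signomial} $f$, that is, a polynomial with real exponents on $\R^n_{>0}$. The goal is a sharp bound on the number of connected components of $f^{-1}(\R_{<0})$, the \emph{negative components} of $f$. They proved the bound one if $f$ has a single negative coefficient. They also proved the bound one or two if the positive and negative exponents are suitably separated, and Telek \cite{Tel} found further conditions of this kind.

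For signomials in general, the number of negative coefficients gives no bound. In Theorem~\ref{thm:two} we construct polynomials in $n$ variables, of degree at most $4d+n+1$, with two negative coefficients and at least $d^n$ negative components. Most of these components are shallow, in the following sense. Write $f=f_+-f_-$, where $f_+$ and $-f_-$ collect the terms with positive and negative coefficient. The \emph{depth} of a negative component $U$ is
\[ \sup_{x\in U}\ \log\frac{f_-(x)}{f_+(x)}. \]
The depth exceeds $\delta$ exactly when $f$ stays negative at some point of $U$ if its coefficients are multiplied by arbitrary factors in $[e^{-\delta/2},e^{\delta/2}]$. Let $b_\delta(f)$ be the number of negative components of depth greater than $\delta$. We study the following version of \cite[Problem 1.1]{FT}.

\begin{problem}\label{prob}
Given $\delta>0$ and the negative terms of a signomial $f$, find a sharp upper bound on $b_\delta(f)$ that is valid for all choices of the positive terms.
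\end{problem}

Suppose that $f$ has $q$ negative terms, whose exponents span an affine space of dimension $r$. We show that
\[ b_\delta(f)\leq C_r\, q^{r+1}\,(q/\delta)^{\min(r,\,n-1)/2}\qquad\text{for } 0<\delta\leq 1, \]
and that the power of $\delta$ is optimal for every $f_-$ (Theorem~\ref{thm:main}). The exponent vanishes exactly when $n=1$ or $q=1$, which are the cases of Descartes' rule and of \cite[Theorem 3.4]{FT}. If $r<n$, we solve Problem~\ref{prob} exactly: the attainable depths are the radii in packings by Kullback--Leibler balls (Theorem~\ref{thm:packing}). As $\delta\to0$, the sharp bound is then governed by the sphere packing density of $\R^r$ (Theorem~\ref{thm:asymp}).

\medskip
The idea of counting only deep components is taken from the coarse nodal count of Buhovsky, Payette, I.~and L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{coarse}, who also use local polynomial approximation. Their bounds involve norms of derivatives on a compact space. Here the domain is not compact and the positive terms are arbitrary, so the signs have to take the place of these norms. Our packing argument is a form of Toland's duality for differences of convex functions \cite{Tol}, and uses the monomial minorants of geometric programming \cite{Duf}. Unions of Kullback--Leibler balls were studied topologically in \cite{EW}. The exponent $r/2$ and the appearance of a density have counterparts in the approximation of convex bodies by polytopes \cite{Dud,Sch}.

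In Section~\ref{sec:prelim} we introduce the balls and compare them with Euclidean ones. Section~\ref{sec:packing} contains the exact rule for $r<n$, and Section~\ref{sec:approx} treats the case $r=n$. In Section~\ref{sec:two} we construct the polynomials with two negative coefficients. Section~\ref{sec:compare} compares the bounds and states what remains open.

\subsection*{Notation}
We write $|v|$ and $|v|_\infty$ for the Euclidean and the maximum norm, and $\Log$ for the coordinate-wise logarithm. If $S$ is a parallelepiped, $\lambda S$ is its dilation by $\lambda$ about its center. The volume of the unit ball of $\R^r$ is $\omega_r$, and $\Delta_r$ is the largest density of a packing of $\R^r$ by congruent balls.

\section{Preliminaries}\label{sec:prelim}

Throughout, $f=f_+-f_-$, where $f_+$ and $f_-$ are nonzero signomials on $\R^n_{>0}$ with positive coefficients and disjoint supports. We write
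\[ f_-(x)=\sum_{\beta\in\sigma_-}c_\beta x^\beta,\qquad q=\#\sigma_-,\qquad Q=\Conv(\sigma_-),\qquad r=\dim Q. \]
Let $D(f_-,\delta)$ be the supremum of $b_\delta(f_+-f_-)$ over all choices of $f_+$. This is the sharp bound sought in Problem~\ref{prob}.

Monomial changes of variables and multiplication by a monomial preserve negative components and their depths. So we may assume that $\sigma_-\subseteq\R^r\times\{0\}$. In the coordinates $z=\Log(x)$, the functions
\[ \varphi(z)=\log f_-(x),\qquad \psi(z)=\log f_+(x) \]
are convex, and $f$ is negative where $\psi<\varphi$. The function $\varphi$ depends only on the first $r$ coordinates. We regard it, and all objects derived from it, as defined on $\R^r$ or on $\R^n$ as convenient.

The numbers $w_\beta(z)=c_\beta e^{\beta\cdot z-\varphi(z)}$ form a probability distribution $w(z)$ on $\sigma_-$. Its mean is $\nabla\varphi(z)$ and its covariance matrix is $\nabla^2\varphi(z)$. Hence $\nabla\varphi(z)\in Q$, and $\nabla^2\varphi(z)$ is positive definite on $\R^r$. Let $u(z)\in\R^q$ be the unit vector with entries $\sqrt{w_\beta(z)}$.

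\begin{definition}
For $y\in\R^r$, let $T_y(z)=\varphi(y)+\nabla\varphi(y)\cdot(z-y)$. The \emph{ball} with center $z$ and radius $\delta>0$ is the open set
\[ B(z,\delta)=\{y\in\R^r\mid \varphi(z)-T_y(z)<\delta\}. \]
The \emph{Chernoff information} of $z$ and $z'$ is $\Ch(z,z')=\max_{0\leq\lambda\leq1}J(\lambda)$, where
\begin{equation}\label{eq:J}
J(\lambda)=\lambda\varphi(z)+(1-\lambda)\varphi(z')-\varphi\big(\lambda z+(1-\lambda)z'\big)=-\log\sum_{\beta\in\sigma_-}w_\beta(z)^\lambda w_\beta(z')^{1-\lambda}.
\end{equation}
A set $Z\subseteq\R^r$ is \emph{$\delta$-separated} if $\Ch(z,z')>\delta$ for all distinct $z,z'\in Z$. The supremum of the cardinalities of such sets is denoted by $M(f_-,\delta)$.
\end{definition}

The difference $\varphi(z)-T_y(z)$ is the Kullback--Leibler divergence $\sum_\beta w_\beta(y)\log(w_\beta(y)/w_\beta(z))$. The next lemma is known in information geometry, see e.g.\ \cite{Nie}.

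\begin{lemma}\label{lem:ch}
Let $z,z'\in\R^r$ and $\delta>0$.
\begin{itemize}
\item[(i)] The balls $B(z,\delta)$ and $B(z',\delta)$ are disjoint if and only if $\Ch(z,z')\geq\delta$.
\item[(ii)] If $|u(z)-u(z')|>\sqrt{2\delta}$, then $\Ch(z,z')>\delta$.
\item[(iii)] If $\Ch(z,z')>\delta$ and $\delta\leq1$, then $|u(z)-u(z')|>\sqrt{\delta/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $J$ is concave and vanishes at $0$ and $1$. Put $z_\lambda=\lambda z+(1-\lambda)z'$.

(i) If $y$ lies in both balls, then $\lambda\varphi(z)+(1-\lambda)\varphi(z')<\delta+T_y(z_\lambda)\leq\delta+\varphi(z_\lambda)$ for all $\lambda$, so $\Ch(z,z')<\delta$. Conversely, let $\lambda\in(0,1)$ maximize $J$, and let $y=z_\lambda$. The equation $J'(\lambda)=0$ says that $\varphi(z)-T_y(z)=\varphi(z')-T_y(z')$. Averaging with weights $\lambda$ and $1-\lambda$ shows that this common value is $\Ch(z,z')$. If it is less than $\delta$, then $y$ lies in both balls.

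(ii) and (iii). By concavity, $J(\frac12)\leq\Ch(z,z')\leq2J(\frac12)$. Moreover, $J(\frac12)=-\log\big(1-\frac12|u(z)-u(z')|^2\big)$. Now use $-\log(1-s)\geq s$ for (ii), and $1-e^{-\delta/2}\geq\delta/4$ for (iii).
\end{proof}

\section{Packings on logarithmic scale}\label{sec:packing}

Each $e^{T_y}$ is a monomial that lies below $f_-$. Replacing $f_-$ by it leaves a single negative term, and the set where the resulting signomial is negative is convex on logarithmic scale. Two negative components therefore cannot share such a monomial. If $r<n$, this is the only restriction on the depths.

\begin{thm}\label{thm:packing}
Let $\delta_1,\dots,\delta_m>0$, and consider the following statements about $f_-$.
\begin{itemize}
\item[(a)] For some $f_+$, the signomial $f_+-f_-$ has distinct negative components $U_1,\dots,U_m$ such that $U_a$ has depth greater than $\delta_a$.
\item[(b)] There are pairwise disjoint balls $B(z_a,\delta_a')$, $a=1,\dots,m$, with $\delta_a'>\delta_a$.
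\end{itemize}
Then (a) implies (b), and if $r<n$, then (b) implies (a). In particular,
\[ D(f_-,\delta)\leq M(f_-,\delta)\quad\text{for all }\delta>0,\qquad\text{with equality if } r<n. \]
\end{thm}

\begin{proof}
Assume (a), and choose $z_a\in\Log(U_a)$ with $\delta_a':=\varphi(z_a)-\psi(z_a)>\delta_a$. A point $y$ lies in $B(z_a,\delta_a')$ if and only if $z_a$ lies in the set $\{\psi<T_y\}$. This set is convex and contained in $\{\psi<\varphi\}$, so it contains at most one $z_a$. This gives (b).

Assume (b) and $r<n$. For $\mu\in Q$ and $z\in\R^r$, define
\[ g(\mu)=\max_a\big(\mu\cdot z_a-\varphi(z_a)+\delta'_a\big),\qquad \psi_0(z)=\max_{\mu\in Q}\big(\mu\cdot z-g(\mu)\big). \]
Then $\psi_0(z_a)\leq\varphi(z_a)-\delta_a'$. The second maximum is attained at a vertex of a region of linearity of $g$. Hence $\psi_0$ is the maximum of finitely many affine functions $\ell_1,\dots,\ell_N$.

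We claim that
\begin{equation}\label{eq:incl}
\{y\in\R^r\mid\psi_0(y)<\varphi(y)\}\subseteq\bigcup_a B(z_a,\delta_a').
\end{equation}
Indeed, let $\psi_0(y)<\varphi(y)$ and $\mu=\nabla\varphi(y)\in Q$. Then $\mu\cdot y-g(\mu)<\varphi(y)$. For an index $a$ that attains $g(\mu)$, this reads $\varphi(z_a)-T_y(z_a)<\delta_a'$.

We now use the variable $x_{r+1}$, which does not occur in $f_-$. For $k>1$, let
\begin{equation}\label{eq:fplus}
f_+(x)=\frac{k-1}{k}\,x_{r+1}+\frac1k\,x_{r+1}^{1-k}\sum_{j=1}^N e^{k\ell_j(z)},\qquad z=\Log(x_1,\dots,x_r).
\end{equation}
This is a signomial with positive coefficients, and its support is disjoint from $\sigma_-$. By the weighted inequality of arithmetic and geometric means, the minimum of $f_+$ over $x_{r+1}$ equals $(\sum_je^{k\ell_j(z)})^{1/k}$. The logarithm of this minimum lies between $\psi_0(z)$ and $\psi_0(z)+\frac1k\log N$.

By \eqref{eq:incl}, the continuous map $x\mapsto z$ sends $f^{-1}(\R_{<0})$ into the union of the disjoint open sets $B(z_a,\delta_a')$. Over each $z_a$ there is a point where $\log(f_-/f_+)\geq\delta_a'-\frac1k\log N$, and this exceeds $\delta_a$ for large $k$. Since $z_a\in B(z_a,\delta'_a)$, these points lie in distinct negative components. This gives (a).

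The last statement follows from Lemma~\ref{lem:ch}(i), by taking all $\delta_a$ equal to $\delta$.
\end{proof}

If $\sigma_-$ is affinely independent, then $w$ maps $\R^{q-1}$ onto the set of all positive probability vectors of length $q$. By \eqref{eq:J}, the number $M(f_-,\delta)$ then depends only on $q$ and $\delta$. We call it $M_q(\delta)$. For any other $f_-$ with $q$ terms, the image of $w$ is smaller, so $M(f_-,\delta)\leq M_q(\delta)$.

\begin{cor}\label{cor:q}
Every signomial with $q\geq2$ negative coefficients satisfies $b_\delta(f)\leq M_q(\delta)$, and equality is attained for each $n\geq q$. For $0<\delta\leq1$,
\[ 2^{-q}\,(2\delta)^{-(q-1)/2}\leq M_q(\delta)\leq 9^q\,(\delta/2)^{-(q-1)/2}. \]
\end{cor}

\begin{proof}
Only the estimates remain to be shown. Let $Z$ be $\delta$-separated and $\epsilon=\sqrt{\delta/2}$. By Lemma~\ref{lem:ch}(iii), the points $(1+j\epsilon)u(z)$, with $z\in Z$ and $j=0,\dots,\lfloor1/\epsilon\rfloor$, are at mutual distance at least $\epsilon$. So they lie in distinct half-open cubes of the grid of side $\epsilon/\sqrt q$. Their coordinates are positive with sum at most $2\sqrt q$, so these cubes are indexed by nonnegative integer vectors with sum at most $2q/\epsilon$. Hence
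\[ \frac{\#Z}{\epsilon}\leq\binom{q+\lfloor2q/\epsilon\rfloor}{q}\leq\Big(\frac{3e}{\epsilon}\Big)^q. \]

For the lower bound, take a maximal set of positive unit vectors at mutual distance greater than $\rho=\sqrt{2\delta}$. The closed Euclidean balls of radius $\rho$ around them cover a fraction at least $2^{-q}$ of the unit sphere. Each ball covers a fraction at most $\rho^{q-1}$, because surface area is monotone on convex bodies. Now apply Lemma~\ref{lem:ch}(ii).
\end{proof}

\begin{ex}
For $q\geq2$, the univariate bound $b_\delta(f)\leq q$ holds in all dimensions if and only if $\delta\geq\log q$. Indeed, among $q+1$ probability vectors, two have an entry at least $1/q$ in the same position. By \eqref{eq:J}, their Chernoff information is at most $\log q$. On the other hand, let $q$ vectors tend to the vertices of the probability simplex, and add its barycenter. The smallest Chernoff information among these $q+1$ vectors tends to $\log q$.
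\end{ex}

To bring in the geometry of $\sigma_-$, we need coordinates in which $u$ is Lipschitz, uniformly in the exponents. They come from simplices of maximal weighted volume.

\begin{lemma}\label{lem:charts}
Let $r\geq1$. The space $\R^r$ is covered by at most $q^{r+1}$ convex sets $R$, each equipped with a map $t\colon R\to(0,1]^r$ and a point $\beta_0\in\sigma_-$, such that:
\begin{itemize}
\item[(i)] $\Log\circ\,t$ is the restriction of an affine automorphism of $\R^r$.
\item[(ii)] On $R$ we have $1\leq f_-(x)/(c_{\beta_0}x^{\beta_0})\leq q(r+1)^2$.
\item[(iii)] If $z,z'\in R$ and $\Ch(z,z')>\delta$, with $\delta\leq1$, then $|t(z)-t(z')|_\infty>\epsilon:=\frac1r\sqrt{\delta/(2q)}$.
\end{itemize}
In particular, $M(f_-,\delta)\leq q^{r+1}(1+1/\epsilon)^r$ for $\delta\leq1$.
\end{lemma}

\begin{proof}
Let $a_\beta(z)=(c_\beta e^{\beta\cdot z})^{1/2}$. For an affinely independent set $I=\{\beta_0,\dots,\beta_r\}\subseteq\sigma_-$ with a distinguished element $\beta_0$, let $R$ be the set of $z$ at which
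\begin{itemize}
\item $I$ maximizes $\vol(\Conv(I))\prod_{\beta\in I}a_\beta(z)$ among all subsets of $\sigma_-$ of size $r+1$, and
\item $a_{\beta_0}(z)\geq a_{\beta_i}(z)$ for all $i$.
\end{itemize}
These sets are polyhedra, they cover $\R^r$, and there are at most $q^{r+1}$ of them. With $t_i=a_{\beta_i}/a_{\beta_0}$, statement (i) holds.

Write $\gamma\in\sigma_-$ as $\sum_{i=0}^r\lambda_i\beta_i$ with $\sum_i\lambda_i=1$. Replacing $\beta_i$ by $\gamma$ multiplies the volume by $|\lambda_i|$. So on $R$ we have
\begin{equation}\label{eq:maxvol}
|\lambda_i|\,a_\gamma\leq a_{\beta_i},\qquad i=0,\dots,r.
\end{equation}
Some $|\lambda_i|$ is at least $1/(r+1)$. Hence $v_\gamma:=a_\gamma/a_{\beta_0}\leq r+1$, which gives (ii).

The function $v_\gamma$ is a constant times $t_1^{\lambda_1}\cdots t_r^{\lambda_r}$, so \eqref{eq:maxvol} says that $|\partial v_\gamma/\partial t_i|\leq1$ on $R$. Each $t_i$ is monotone along the segment from $z$ to $z'$. Therefore $|v(z)-v(z')|\leq r\sqrt q\,|t(z)-t(z')|_\infty$. Since $u=v/|v|$ and $|v|\geq1$, the same bound holds for $|u(z)-u(z')|$. Now (iii) follows from Lemma~\ref{lem:ch}(iii).
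\end{proof}

\begin{thm}\label{thm:asymp}
If $1\leq r<n$, then
\[ \lim_{\delta\to0}\ (2\delta)^{r/2}\,D(f_-,\delta)=\frac{\Delta_r}{\omega_r}\int_{\R^r}\sqrt{\det\nabla^2\varphi(z)}\,dz, \]
and this limit is finite and positive. In particular, for $q\geq2$,
\[ M_q(\delta)\sim\Delta_{q-1}\,\frac{\sqrt\pi\;\Gamma(\frac{q+1}2)}{\Gamma(\frac q2)}\,(2\delta)^{-(q-1)/2}\qquad\text{as }\delta\to0. \]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:packing}, we have to count $\delta$-separated sets. Let $0<\theta<1$, and let $S$ be a cube on which $(1-\theta)H\preceq\nabla^2\varphi\preceq(1+\theta)H$ for a fixed positive definite matrix $H$. By \eqref{eq:J}, for $z,z'\in S$,
\begin{equation}\label{eq:local}
\tfrac{1-\theta}8\,|H^{1/2}(z-z')|^2\leq\Ch(z,z')\leq\tfrac{1+\theta}8\,|H^{1/2}(z-z')|^2.
\end{equation}
As $\rho\to0$, the largest number of points in a parallelepiped $\Pi$ at mutual distance greater than $2\rho$ is $(\Delta_r+o(1))\vol(\Pi)/(\omega_r\rho^r)$. So, up to a factor between $(1-\theta)^{r/2}$ and $(1+\theta)^{r/2}$, the largest $\delta$-separated subset of $S$ has cardinality
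\[ \frac{\Delta_r+o(1)}{\omega_r}\,(2\delta)^{-r/2}\,\sqrt{\det H}\,\vol(S). \]

Divide a large cube $W$ into such cubes $S$. Summing over them gives an upper bound for $\delta$-separated subsets of $W$. For a lower bound, shrink the cubes $S$ slightly. As $\Ch$ has a positive lower bound on pairs of points from different shrunken cubes, their $\delta$-separated subsets can be combined when $\delta$ is small. Letting $\theta\to0$, we obtain the stated limit for subsets of $W$, with the integral taken over $W$.

It remains to bound the number of points outside $W$. Given $\eta>0$, choose $W$ so large that it contains, for each set $R$ in Lemma~\ref{lem:charts}, all $z\in R$ with $t(z)\in[\eta,1]^r$. By part (iii) of that lemma, a $\delta$-separated set has at most $q^{r+1}r(1+\eta/\epsilon)(1+1/\epsilon)^{r-1}$ points outside $W$. This is $O(\eta\,\delta^{-r/2})$ as $\delta\to0$, and letting $\eta\to0$ gives the limit. It is finite by Lemma~\ref{lem:charts}.

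Finally, $\nabla^2\varphi$ is the pullback of the Euclidean metric under $z\mapsto2u(z)$. If $\sigma_-$ is affinely independent, the integral is thus the volume $\pi^{q/2}/\Gamma(\frac q2)$ of the positive part of the sphere of radius $2$ in $\R^q$. Dividing by $\omega_{q-1}=\pi^{(q-1)/2}/\Gamma(\frac{q+1}2)$ gives the last formula.
\end{proof}

\begin{ex}
Since $\Delta_1=1$ and $\Delta_2=\pi/\sqrt{12}$, the sharp bounds for two and three negative coefficients satisfy $M_2(\delta)\sim\pi/\sqrt{8\delta}$ and $M_3(\delta)\sim\pi/(\sqrt{12}\,\delta)$.
\end{ex}

\section{Polynomial approximation of signomials}\label{sec:approx}

If $r=n$, there is no spare variable as in \eqref{eq:fplus}, and the packing bound has the wrong order. Choose one point in each deep component. We show that only few of these points lie well inside their convex hull, because there $f$ is close to a polynomial of small degree. The remaining points lie near the boundary of the hull, which has dimension $n-1$.

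In this section, the constants in $O(\cdot)$ depend only on $n$. We use Warren's bound \cite{War}: the complement in $\R^n$ of the zero set of a polynomial of degree $k\geq1$ has $O(k^n)$ connected components. A parallelepiped $S$ is \emph{admissible} for a convex body $K$ if $2S\subseteq K$.

\begin{lemma}\label{lem:taylor}
Let $F=F_+-F_-$, where $F_+$ and $F_-$ are sums of terms $ce^{\alpha\cdot\zeta}$ with $c>0$ and $\alpha\in\R^n$. Let $0<\delta\leq1\leq A$, and suppose that $F_\pm\leq A$ on a convex body $K$. If $S$ is admissible for $K$, then $O(\log^n(2A/\delta))$ connected components of $\{F<0\}$ contain a point of $S$ where $F\leq-\delta/2$.
\end{lemma}

\begin{proof}
Let $\zeta_0$ be the center of $S$, and let $S'$ be the interior of $\frac32S$. For $\zeta_0+v\in S'$ and complex $\tau$ with $|\tau|\leq\frac43$, positivity of the coefficients gives
\[ |F_\pm(\zeta_0+\tau v)|\leq F_\pm\big(\zeta_0+\operatorname{Re}(\tau)v\big)\leq A. \]
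By Cauchy's estimate, the part of degree $k$ in the Taylor series of $F$ at $\zeta_0$ is bounded by $2A(\frac34)^k$ on $S'$. So there is a polynomial $P$ of degree $O(\log(2A/\delta))$ with $|F-P|<\delta/4$ on $S'$. Then
\[ S'\cap\{F\leq-\delta/2\}\subseteq S'\cap\{P<-\delta/4\}\subseteq\{F<0\}. \]
Multiply $P+\delta/4$ by the $2n$ affine functions that define the facets of $S'$. Every connected component of the middle set is a component of the complement of the zero set of this product, so Warren's bound applies.
\end{proof}

Admissible cubes would give the bound $O(\eta^{1-n})$ in the next lemma, and we need to gain a power of $\eta$. Stronger covering results are known \cite{AFM}, but this one has a short proof.

\begin{lemma}\label{lem:cover}
Let $K\subseteq\R^n$ be a convex body, $n\geq2$ and $0<\eta\leq1$. The set
\[ K_\eta=\{\zeta\in\R^n\mid\zeta+\eta(K-K)\subseteq K\} \]
is covered by $O(\eta^{4/3-n}\log(2/\eta))$ admissible parallelepipeds.
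\end{lemma}

\begin{proof}
The statement is invariant under affine maps. By John's theorem, we may assume that $K$ lies between the Euclidean balls of radius $1$ and $n$ about the origin. Let $a=1/(10n)$. There are $O(1)$ orthonormal coordinate systems $(y,s)\in\R^{n-1}\times\R$ such that each point of $K$ has $y\in[-a,a]^{n-1}$ and $s\geq0$ in one of them. We fix one system and cover the corresponding points of $K_\eta$.

The function $G(y)=\max\{s\mid(y,s)\in K\}$ is concave on the unit ball, with values in $[0,n]$. So it is $2n$-Lipschitz on $\{|y|\leq\frac12\}$. The body $K$ contains all points with $|y|\leq\frac12$ and $-\frac12\leq s\leq G(y)$, and the points of $K_\eta$ satisfy $s\leq G(y)-\eta$. Let $c>0$ be a small constant depending on $n$. Call a cube $E\subseteq\R^{n-1}$ of side at most $c$ \emph{flat} if $|G-\Lambda|\leq\eta/8$ on $2E$ for some affine function $\Lambda$.

We first cover $[-a,a]^{n-1}$ by $O(\eta^{4/3-n})$ flat cubes. Start with $O(\ell^{1-n})$ cubes of a grid of side $\ell=c\eta^{2/3}$. For such a cube $E$ with center $y$, put
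\[ \kappa(E)=\sum_{i=1}^{n-1}\big(2G(y)-G(y+n\ell e_i)-G(y-n\ell e_i)\big). \]
Let $\Lambda\geq G$ be affine with $\Lambda(y)=G(y)$. Then $\Lambda-G$ is convex and nonnegative, and its values at the points $y\pm n\ell e_i$ add up to $\kappa(E)$. The convex hull of these points contains $2E$. Hence $E$ is flat if $\kappa(E)\leq\eta/8$.

Along a grid line in direction $e_i$, the $i$-th summands telescope to $O(\ell)$. So $\sum_E\kappa(E)=O(\ell^{3-n})$, and only $O(\ell^{3-n}/\eta)$ cubes fail to be flat. By the Lipschitz bound, each of them can be divided into $O((\ell/\eta)^{n-1})$ flat cubes. The total number of cubes is $O(\ell^{1-n}+\ell^2\eta^{-n})$, which is $O(\eta^{4/3-n})$ since $n\geq2$.

Over a flat cube $E$, the points to be covered satisfy $7\eta/8\leq\Lambda(y)-s\leq n+1$. They lie in $O(\log(2/\eta))$ parallelepipeds
\[ S=\{(y,s)\mid y\in E,\ |\Lambda(y)-s-b|\leq cb\},\qquad b=\tfrac\eta2(1+c)^j\leq n+1,\quad j=0,1,\dots, \]
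and we keep those that meet $\{s\geq0\}$. If $c$ is small, then on $2S$ we have $s\leq\Lambda(y)-\eta/8\leq G(y)$ and $s\geq-\eta/4-O(c)\geq-\frac12$. So they are admissible.
\end{proof}

\begin{thm}\label{thm:main}
Let $f\colon\R^n_{>0}\to\R$ be a signomial with $q$ negative terms, whose exponents span an affine space of dimension $r$. Put $s=\min(r,n-1)$.
\begin{itemize}
\item[(i)] For $0<\delta\leq1$ we have $b_\delta(f)\leq C_r\,q^{r+1}(q/\delta)^{s/2}$, where $C_r$ depends only on $r$.
\item[(ii)] For every $f_-$ we have $\liminf_{\delta\to0}\delta^{s/2}D(f_-,\delta)>0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) If $r=0$, then $M(f_-,\delta)=1$. If $1\leq r<n$, use Theorem~\ref{thm:packing} and Lemma~\ref{lem:charts}. If $n=1$, then $f$ has at most $2q$ positive roots by Descartes' rule. So let $r=n\geq2$.

In each component of depth greater than $\delta$, mark a point where $\varphi-\psi>\delta$. By the proof of Theorem~\ref{thm:packing} and Lemma~\ref{lem:ch}(i), the marked points are $\delta$-separated. Fix a set $R$ from Lemma~\ref{lem:charts}, with its $t$, $\beta_0$ and $\epsilon$. It suffices to show that $R$ contains $O(\epsilon^{1-n})$ marked points.

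The \emph{index} of a marked point of $R$ is the integer vector $(\lfloor t_i/\epsilon\rfloor)_i\in[0,1/\epsilon]^n$. Distinct marked points have distinct indices. We discard the $O(\epsilon^{1-n})$ points whose index has a zero entry, and call the remaining set $Z$. In the coordinates $\zeta=\Log(t)$, it lies in $[-L,0]^n$, where $L=\log(1/\epsilon)>1$. Let $K=\Conv(Z)\subseteq R$.

Call a point of $Z$ with index $k$ \emph{surrounded} if, for every $\nu\in\{\pm1\}^n$, some point of $Z$ has index $k+j\nu$ with $j\geq2$. For fixed $\nu$, the indices lie on $O(\epsilon^{1-n})$ lines of direction $\nu$, and on each line the condition fails for at most two points. Hence all but $O(\epsilon^{1-n})$ points of $Z$ are surrounded.

Let $\zeta$ be surrounded. The logarithm does not decrease distances on $(0,1]$. So for each $\nu$ there is $\zeta'\in Z$ with $\nu_i(\zeta_i'-\zeta_i)\geq\epsilon$ for all $i$. Thus every closed orthant with vertex in $\zeta+[-\epsilon,\epsilon]^n$ meets $Z$, and no hyperplane separates this vertex strictly from $Z$. It follows that $\zeta+[-\epsilon,\epsilon]^n\subseteq K$. As $K-K\subseteq[-L,L]^n$, we get $\zeta\in K_\eta$ for $\eta=\epsilon/L$.

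Now let $F_\pm=f_\pm/(c_{\beta_0}x^{\beta_0})$ and $A=q(n+1)^2$. By Lemma~\ref{lem:charts}(ii), at every point of $Z$ we have
\[ F_+\leq F_-\leq A,\qquad F_+-F_-\leq-(1-e^{-\delta})\leq-\delta/2. \]
By convexity, $F_\pm\leq A$ on $K$. Also, $\log(2A/\delta)=O(L)$. By Lemmas~\ref{lem:taylor} and~\ref{lem:cover}, the number of surrounded points is
\[ O\big((L/\epsilon)^{n-4/3}L^{n+1}\big)=O(\epsilon^{1-n}). \]

(ii) If $s=0$, it is enough to note that $D(f_-,\delta)\geq1$, as $f_+$ may have small coefficients. If $1\leq r<n$, use Theorem~\ref{thm:asymp}. Let $r=n\geq2$. We may assume that a facet of $Q$ lies in $\R^{n-1}\times\{0\}$, and that all other points of $\sigma_-$ have last coordinate greater than $1$. Write $f_-=g_-+h$, where $g_-$ consists of the terms on the facet. For the rest of the proof, $\varphi$ and the balls refer to $g_-$.

By \eqref{eq:local} and Lemma~\ref{lem:ch}(i), there are at least $c\,\delta^{-(n-1)/2}$ disjoint balls $B(z_a,2\delta)$ with centers in a fixed cube, for some $c>0$ independent of $\delta$. They are bounded when $\delta$ is small. Indeed, $\varphi(z)-T_y(z)$ increases as $y$ moves away from $z$ along a ray, and it has a positive lower bound for $z$ in the cube and $|y-z|=1$.

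Let $g_+$ be the signomial \eqref{eq:fplus} for these balls. The set $\Omega=\{g_+<g_-\}$ is bounded on logarithmic scale, by \eqref{eq:incl} and because $g_+\to\infty$ as $x_n\to0$ or $x_n\to\infty$. It contains points $p_a$, in distinct components, with $g_-(p_a)>e^\delta g_+(p_a)$. These inequalities persist if $g_+$ is replaced by $\lambda g_+$ with $\lambda>1$ close to $1$. Now $\lambda g_+-g_-$ is positive on the compact set $\partial\Omega$. For small $\tau>0$, so is
\[ \lambda g_+(x)-g_-(x)-h(x_1,\dots,x_{n-1},\tau x_n). \]
The $p_a$ therefore lie in distinct negative components of this signomial, all of depth greater than $\delta$. No terms cancel, since the exponents of $x_n$ in $g_+$ are $1$ and $1-k<0$. Substituting $x_n/\tau$ for $x_n$ turns the negative part into $f_-$.
\end{proof}

\section{Polynomials with two negative coefficients}\label{sec:two}

Theorem~\ref{thm:packing} gives no control on the degree. We now show that two negative coefficients allow many components already for small degree and few terms. The polynomials are perturbed sums of squares, in which the negative terms of each square are absorbed by positive terms of the previous one.

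\begin{thm}\label{thm:two}
For all $n\geq2$ and $d\geq1$ there is a polynomial in $n$ variables, of degree at most $4d+n+1$, with exactly two negative coefficients and at least $d^n$ bounded negative components. For $n=2$ it has degree $2d+2$. For $d=2$ it has at most $30n+28$ terms.
\end{thm}

\begin{proof}
Let
\[ p(s)=1-3(s+s^2+\dots+s^{d+1}),\qquad T(s)=1+s+\dots+s^d, \]
and let $\rho$ be the positive root of $p$. In $p^2$, the coefficient of $s$ is $-6$, and that of $s^k$ is $9(k-1)-6$ for $2\leq k\leq d+1$. Hence all coefficients of $p^2$ in degrees $0,2,3,\dots,2d+2$ are positive.

Put $s_2=x_1+x_2$, and $s_i=x_i$ for $i\neq2$. For univariate polynomials $R_1,\dots,R_n$ of degree at most $d$ and weights $\lambda_3,\dots,\lambda_n>0$, define
\[ h_2=p(s_2)-R_1(s_1),\qquad h_i=T(s_{i-1})\,p(s_i)-R_{i-1}(s_{i-1})\quad\text{for }3\leq i\leq n, \]
and consider the Laurent polynomial
\[ G=h_2^2+\sum_{i=3}^n\lambda_i\,\frac{x_1^2}{x_i}\,h_i^2+x_1^2R_n(s_n)^2. \]

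We first choose the weights, taking all $R_i$ to be zero. Then $h_2^2$ contains every monomial in $x_1,x_2$ of degree at most $2d+2$, and only $x_1$ and $x_2$ have negative coefficients. The summand with index $i\geq3$ contains exactly the monomials of the products
\[ x_1^2\,s_{i-1}^k\,x_i^j,\qquad 0\leq k\leq2d,\quad-1\leq j\leq2d+1, \]
and a coefficient is negative if and only if $j=0$. By induction on $i$, the monomials with $j=0$ have positive coefficients in the sum of the preceding summands. We choose $\lambda_i$ so small that these coefficients stay positive. In the end no monomial cancels, and only $x_1$ and $x_2$ have negative coefficients in $G$.

For nonzero $R_i$, no new monomials appear in $G$. So there is $\eta>0$ such that $G$ keeps its support and its signs whenever all coefficients of the $R_i$ are less than $\eta$ in absolute value. We scale each polynomial below to meet this condition.

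Let $R_1$ have $d$ simple roots in $J_1=(0,\rho/2)$. Then $R_1$ takes every value near $0$ at $d$ points of $J_1$. So there is an open interval $J_2\subseteq(\rho/2,\infty)$ around $\rho$ such that, for each $s_2\in J_2$, the equation $h_2=0$ has $d$ solutions $s_1\in J_1$. For $i=3,\dots,n$, let $R_{i-1}$ have $d$ simple roots in $J_{i-1}$. The same argument, applied to $R_{i-1}/T$, gives an open interval $J_i\subseteq\R_{>0}$ around $\rho$ such that, for each $s_i\in J_i$, the equation $h_i=0$ has $d$ solutions $s_{i-1}\in J_{i-1}$. Finally, let $R_n$ have $d$ simple roots in $J_n$.

The triangular system $R_n(s_n)=h_n=\dots=h_2=0$ now has $d^n$ solutions in $J_1\times\dots\times J_n$. It has no other solutions, since at each step one solves a nonzero equation of degree at most $d$. As $s_2>s_1$, all solutions lie in $\R^n_{>0}$. Thus $G$ is nonnegative on $\R^n_{>0}$ and has exactly $d^n$ zeros there.

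Choose disjoint closed Euclidean balls in $\R^n_{>0}$ around the zeros. Let $\tau>0$ be less than the constant term of $G$ and less than the minimum of $G$ on the boundary spheres. Then
\[ f=x_3\cdots x_n\,(G-\tau) \]
is a polynomial with two negative coefficients and a negative component inside each ball. Its degree is $2d+2$ if $n=2$, and at most $(4d+3)+(n-2)$ in general. For $d=2$, the first summand has $28$ monomials, the summand $i=3$ adds $90$, and each later one adds $30$.
\end{proof}

\begin{ex}
For $n=2$ we obtain plane curves of degree $k=2d+2$ with two negative coefficients and $(k-2)^2/4$ ovals in the positive quadrant. This is asymptotically half of Harnack's bound.
\end{ex}

\section{Comparing the bounds}\label{sec:compare}

For a signomial with $q$ negative coefficients, the results above fit together as follows.
\begin{itemize}
\item If $n=1$ or $q=1$, there are at most $q$ negative components.
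\item If $n,q\geq2$, there is no bound in terms of $n$ and $q$. Already for $q=2$, the number of negative components can be exponential in the number of terms when $n$ grows. For fixed $n$ it can be of order $k^n$ in the degree $k$, which by Warren's bound is the maximal order for arbitrary signs.
\item If $n,q\geq2$ are fixed, the largest possible value of $b_\delta(f)$ has order exactly $\delta^{-(\min(n,q)-1)/2}$ as $\delta\to0$.
\item If $n\geq q$, this largest value is $M_q(\delta)$. Finding its asymptotic constant is equivalent to the sphere packing problem in dimension $q-1$.
\end{itemize}

Problem~\ref{prob} is thus solved exactly for $r<n$, and up to a factor depending only on $f_-$ for $r=n$. We do not know the asymptotic constant in the second case.

Our sharpness statements let the positive terms vary freely. They do not determine the maximal number of negative components for a prescribed positive support, which is the original form of \cite[Problem 1.1]{FT}. Nor do our bounds improve the fewnomial bounds on the total number of components. We do not know whether that number is at most singly exponential in the number of terms, even for $q=2$.

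\end{document}
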